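\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}\def\bC{\mathbb{C}}
\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\br{\mathbf{r}}\def\bs{\mathbf{s}}\def\be{\mathbf{e}}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Optimal smallness conditions for parabolic systems]{Optimal smallness conditions in weighted $L_{p,q}$-estimates for higher order parabolic systems on Reifenberg flat domains}
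\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how small the spatial mean oscillation $\gamma$ of the coefficients and the Reifenberg flatness $\theta$ of the domain must be in the $L_q(L_p)$-estimate for divergence type higher order parabolic systems. The conditions are $\theta(p+p')\le c$ and $\gamma(p+p'+\sqrt{pq}+\sqrt{p'q'})\le c$. Thus the time exponent does not restrict the domain, and it restricts the coefficients only through a square root. We obtain the corresponding optimal conditions for Muckenhoupt weights and, for unmixed norms, the optimal dependence of the estimate on the $A_p$ constant.
\end{abstract}
\maketitle

\section{Introduction}

We consider the Dirichlet problem for the parabolic system
\begin{equation}\label{system}
u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha,\qquad
\cL u=\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u),
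\end{equation}
in $\Omega_T=(-\infty,T)\times\Omega$. Here $T\in(-\infty,\infty]$, the domain $\Omega\subseteq\bR^d$ may be unbounded, $u$ takes values in $\bC^n$, and the $A^{\alpha\beta}(t,x)$ are bounded measurable matrices satisfying the Legendre--Hadamard condition.

Choi and Kim \cite{CK} proved weighted $L_{p,q}$-estimates and unique solvability for \eqref{system} under two smallness conditions: the leading coefficients have mean oscillation at most $\gamma$ in $x$, and $\Omega$ is Reifenberg flat with constant $\theta$. Their work follows that of Krylov \cite{Kr} and Dong and Kim \cite{DK1,DK2,DK3}. In \cite{CK}, both $\gamma$ and $\theta$ must lie below an unspecified number depending on $p$, $q$, and the weights. The level set argument used there makes this number exponentially small in $p$.

We find the true size of both thresholds. For $L_q$ in time and $L_p$ in space, without weights, it suffices that
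\begin{equation}\label{intro}
\theta\le\frac{c}{p+p'},\qquad \gamma\le\frac{c}{p+p'+\sqrt{pq}+\sqrt{p'q'}},
\end{equation}
where $c$ is independent of $p$ and $q$. In each dimension $d\ge2$ and for each $m$, neither bound can be improved by more than a constant factor. The same holds with Muckenhoupt weights in $x$ and in $t$, once $p,p',q,q'$ are replaced by four indices of the weights. For unmixed norms and $w(t,x)\in A_p$, we prove the estimate with constant $N[w]_{A_p}^{\max(1,1/(p-1))}$ as soon as $\gamma+\theta\le c[w]_{A_p}^{-\max(1,1/(p-1))}$. Both powers are optimal.

The closest quantitative results that we know concern second order elliptic equations. The sharp linear relation between $1/p$ and the BMO seminorm was obtained in the interior by Balci, Diening, Giova, and Passarelli di Napoli \cite{BDGP}. Balci, Byun, Diening, and Lee \cite{BBDL} extended it to domains with Lipschitz constant at most $c/(p+p')$, by flattening the boundary. These papers also treat degenerate and nonlinear equations, which we do not. Saari, Wang, and Wei \cite{SWW} proved sparse bounds for gradients, and obtained the above power of $[w]_{A_p}$ for coefficients of Dini type on smooth domains. For parabolic equations with merely measurable coefficients, counterexamples away from the exponent $2$ are given in \cite{BMV,DL}. To our knowledge, the square roots in \eqref{intro} are new even for $m=n=1$ and $\Omega=\bR^d$.

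The main step is a reverse H\"older inequality in mixed norms. There are two obstacles. First, a Reifenberg flat boundary cannot be flattened, and an oscillation condition averaged in time does not give a John--Nirenberg inequality. Energy comparison therefore leaves an error $(\gamma+\theta)^{1/2}$. We recover a linear error in a weaker norm by a duality argument of Aubin--Nitsche type. Second, the square root requires cancellation. For fixed $t$, the averages of $D^mu(t,\cdot)$ over cubes form a martingale. We show that its relative quadratic variation is at most of order $\gamma^2Z(t,x)$, where $Z$ is exponentially integrable in space and time. An exponential supermartingale, as in \cite{CWW}, then gives the condition $pq\gamma^2\le c$.

Deriving global estimates from reverse H\"older inequalities goes back to \cite{CP,Sh}. We use a version with mixed averages of the sparse domination arguments in \cite{BFP,LO,SWW}. Our counterexamples build on that of Meyers \cite{Me} and on the idea, found in \cite{FK}, of prescribing a singular terminal value and solving the equation for the coefficient.

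Notation is fixed in Section 2 and the theorems are stated in Section 3. Section 4 collects known tools. Sections 5 and 6 prove the reverse H\"older inequality, Section 7 the sparse bound, and Section 8 the theorems. Two singular solutions are constructed in the appendix.

\section{Preliminaries}

\subsection{Basic notation}
For $X=(t,x)$ let $\cB_r(X)=(t-r^{2m},t+r^{2m})\times B_r(x)$ and $\cB_r=\cB_r(0)$. These are the balls of the parabolic distance. A \emph{cube} in $\bR^{d+1}$ is a set $Q=I\times J$, where $J\subset\bR^d$ is a cube of side $\ell(Q)$ and $I$ is an interval of length $\ell(Q)^{2m}$. Its center is $X_Q$, and $\kappa Q$ is the concentric box with every edge multiplied by $\kappa$. If $1/\rho$ is an integer, $Q$ splits into \emph{$\rho$-adic children} of side $\rho\ell(Q)$. Dyadic means $\rho=1/2$.

We write $(f)_E$ for the average over $E$, and $\av{f}_{s,E}=(|f|^s)_E^{1/s}$. For $\bs=(s_1,s_2)$ we put $\bs'=(s_1',s_2')$ and
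\[
\av{f}_{\bs,I\times J}=\Big(\frac1{|I|}\int_I\av{f(t,\cdot)}_{s_1,J}^{s_2}\,dt\Big)^{1/s_2}.
\]
We denote by $\osc_x(f,I\times J)$ the average of $|f(t,x)-(f(t,\cdot))_J|$ over $I\times J$. Dot products are Hermitian. Unless we say otherwise, $N$ and $c$ are positive constants depending only on $d,m,n$ and the ellipticity constant $\delta$. In particular, they do not depend on exponents.

\subsection{Weights and their indices}
As in \cite{CK}, a space of homogeneous type is an open set $\cX$ in $\bR^k$ or $\bR\times\bR^k$, with the Euclidean or parabolic distance, on which Lebesgue measure is doubling with some constant $K_2$. We write $w\in A_p(\cX)$ if
$[w]_{A_p}=\sup_B(w)_B(w^{1-p'})_B^{p-1}<\infty$, where $B$ runs over the balls of $\cX$. The \emph{indices} of such a weight are
\[
\hat p=\inf\{s>p:\ w^{1-p'}\in A_{p'/s'}\},\qquad
\check p=\inf\{s>p':\ w\in A_{p/s'}\}.
\]
For $w\equiv1$ they are $p$ and $p'$. Passing from $(p,w)$ to $(p',w^{1-p'})$ interchanges them. By \cite[Theorems 1.1 and 1.2]{HPR}, there is $C=C(K_2)$ such that
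\begin{gather}
\av{w}_{r,B}\le C(w)_{2B}\quad\text{for }1\le r\le1+(C[w]_{A_p})^{-1},\label{wRH}\\
\hat p\le Cp[w]_{A_p},\qquad\check p\le Cp'[w]_{A_p}^{1/(p-1)}.\label{indexbound}
\end{gather}

\subsection{Function spaces}
Let $\Omega_T\subseteq\cX_1\times\cX_2$, where $\cX_1\subseteq\bR^{d_1}$ and $\cX_2\subseteq\bR\times\bR^{d_2}$ are spaces of homogeneous type and $d_1+d_2=d$. For $w=w_1(x')w_2(t,x'')$, set
\[
\|f\|_{L_{p,q,w}}=\Big(\int_{\cX_2}\Big(\int_{\cX_1}|f|^p1_{\Omega_T}w_1\,dx'\Big)^{q/p}w_2\,dx''\,dt\Big)^{1/q}.
\]
The usual time--space mixed norm is the case $d_2=0$. The space $\cH^m_{p,q,w}$ consists of those $u$ with $D^\alpha u\in L_{p,q,w}$ for $|\alpha|\le m$ and $u_t=\sum_{|\alpha|\le m}D^\alpha g_\alpha$ for some $g_\alpha\in L_{p,q,w}$, with its natural norm. The closure of $C_0^\infty((-\infty,T]\times\Omega)$ is $\mathring\cH^m_{p,q,w}$. For a general weight $w(t,x)$, the unmixed spaces $L_{p,w}$ and $\mathring\cH^m_{p,w}$ are defined likewise. We omit $w$ if $w\equiv1$.

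\section{Main results}

We assume that the entries of $A^{\alpha\beta}$ are bounded by $\delta^{-1}$ if $|\alpha|=|\beta|=m$ and by $K$ otherwise, and that
\[
\Re\sum_{|\alpha|=|\beta|=m}\xi^\alpha\xi^\beta A^{\alpha\beta}(X)\eta\cdot\eta\ge\delta|\xi|^{2m}|\eta|^2
\qquad(X\in\bR^{d+1},\ \xi\in\bR^d,\ \eta\in\bC^n).
\]

\begin{assumption}[$\gamma,\theta$]\label{ass}
There is $R_0>0$ such that, for $0<R\le R_0$:
\begin{enumerate}[(i)]
\item $\sum_{|\alpha|=|\beta|=m}\osc_x(A^{\alpha\beta},\cB_R(t,x))\le\gamma$ for all $t\in\bR$, whenever $B_R(x)\subset\Omega$ or $x\in\partial\Omega$;
\item for each $x\in\partial\Omega$ there is a unit vector $\nu$ such that a point $y\in B_R(x)$ lies in $\Omega$ if $(y-x)\cdot\nu>\theta R$, and outside $\Omega$ if $(y-x)\cdot\nu\le-\theta R$.
\end{enumerate}
\end{assumption}

Assumption 3.1 of \cite{CK} implies this one with $\theta=\gamma$. Put
\[
U=\big(\lambda^{\frac12-\frac{|\alpha|}{2m}}D^\alpha u\big)_{|\alpha|\le m},\qquad
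F=\big((-1)^{|\alpha|}\lambda^{\frac{|\alpha|}{2m}-\frac12}f_\alpha\big)_{|\alpha|\le m}.
\]
We say that \eqref{system} is \emph{well posed in $L_{p,q,w}$ with constant $N_0$} if there is $\lambda_0=\lambda_0(d,m,n,\delta,R_0,K,N_0)$ with the following property. For $\lambda\ge\lambda_0$ and $f_\alpha\in L_{p,q,w}$ there is a unique solution $u\in\mathring\cH^m_{p,q,w}$, it satisfies
\begin{equation}\label{estimate}
\|U\|_{L_{p,q,w}}\le N_0\|F\|_{L_{p,q,w}},
\end{equation}
and it equals the $\mathring\cH^m_2$ solution if also $f_\alpha\in L_2$. The same terminology applies to $L_{p,w}$.

\begin{theorem}\label{mixed}
There is $c=c(d,m,n,\delta)>0$ with the following property. Let $p,q\in(1,\infty)$. Let $w_1\in A_p(\cX_1)$ have indices $\hat p,\check p$, and let $w_2\in A_q(\cX_2)$ have indices $\hat q,\check q$. Suppose that Assumption \ref{ass} holds and that either
\begin{enumerate}[(a)]
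\item $d_2=0$,\quad $\theta(\hat p+\check p)\le c$,\quad and\quad $\gamma\big(\hat p+\check p+\sqrt{\hat p\hat q}+\sqrt{\check p\check q}\big)\le c$; or
\item $d_2$ is arbitrary and $(\gamma+\theta)(\hat p+\check p+\hat q+\check q)\le c$.
\end{enumerate}
Then \eqref{system} is well posed in $L_{p,q,w}$, with a constant depending only on $d,m,n,\delta,p,q$ and the pairs $(\cX_i,w_i)$.
\end{theorem}

By \eqref{indexbound}, these conditions can be checked in terms of $[w_1]_{A_p}$ and $[w_2]_{A_q}$. For unmixed norms we also control the constant in the estimate.

\begin{theorem}\label{unmixed}
Let $\Omega_T\subseteq\cX$, where $\cX\subseteq\bR^{d+1}$ is a space of homogeneous type. Let $p\in(1,\infty)$, $w\in A_p(\cX)$, and $K_w=[w]_{A_p}^{\max(1,1/(p-1))}$. There are $c,N>0$, depending only on $d,m,n,\delta,p,K_2$, such that if Assumption \ref{ass} holds with $\gamma+\theta\le c/K_w$, then \eqref{system} is well posed in $L_{p,w}$ with constant $NK_w$.
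\end{theorem}

The next theorem shows that Theorem \ref{mixed} (a) is optimal for all values of the exponents and the indices.

\begin{theorem}\label{sharp}
Let $d\ge2$, $m\ge1$, $n=1$, $T=\infty$, $\cX_1=\bR^d$, and $\cX_2=\bR$. There are $\delta,C>0$, depending only on $d,m$, with the following property. Let $p,q\in(1,\infty)$, $p_1\ge p$, $p_2\ge p'$, $q_1\ge q$, $q_2\ge q'$, and let $\gamma,\theta\in(0,1]$ satisfy
\[
\theta(p_1+p_2)\ge C\qquad\text{or}\qquad\gamma\big(p_1+p_2+\sqrt{p_1q_1}+\sqrt{p_2q_2}\big)\ge C.
\]
Then there are a domain and an operator without lower order terms satisfying Assumption \ref{ass} for all $R_0$, and weights with
$\hat p\le p_1$, $\check p\le p_2$, $\hat q\le q_1$, $\check q\le q_2$, such that for all $\lambda,N_0>0$ the estimate \eqref{estimate} fails for some $\mathring\cH^m_2$ solution with bounded, compactly supported data. If $(p_1,p_2,q_1,q_2)=(p,p',q,q')$, then $w\equiv1$.
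\end{theorem}

\begin{remark}\label{rem}
The power of $[w]_{A_p}$ in Theorem \ref{unmixed} is optimal for $d\ge2$, both in the hypothesis and in the conclusion. This is shown at the end of Section \ref{proofs}. We do not claim optimality when $d=1$, or for every splitting $(d_1,d_2)$ in Theorem \ref{mixed} (b).
\end{remark}

\section{Some auxiliary results}

In Sections 4--7 there are no lower order coefficients, and Assumption \ref{ass} holds with $0<\gamma,\theta\le c$ for a small $c$. We write $D^mu=(D^\alpha u)_{|\alpha|=m}$, $A=(A^{\alpha\beta})$, and
\[
D^{m*}h=(-1)^m\sum_{|\alpha|=m}D^\alpha h_\alpha,\qquad \cP u=u_t+D^{m*}(AD^mu).
\]
The diagonal matrix $A_\Delta$ with entries $m!/\alpha!$ gives $\partial_t+(-\Delta)^m$. After reversing time, the adjoint of $\cP$ satisfies the same assumptions as $\cP$.

A \emph{local solution} in an open set $O\subset\bR^{d+1}$ is a weak solution in $O\cap(\bR\times\Omega)$ such that $\zeta u\in\mathring\cH^m_2(\bR\times\Omega)$ for all $\zeta\in C_0^\infty(O)$. It is always extended by zero outside $\bR\times\Omega$.

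Our starting point is the unweighted case $p=2$ of \cite[Theorem 3.2]{CK}, rescaled from $R_0=1$.

\begin{lemma}\label{L2}
There is $\Lambda=\Lambda(d,m,n,\delta)\ge1$ such that, for any $T$, $\lambda\ge\Lambda R_0^{-2m}$, and $f_\alpha\in L_2$, the system \eqref{system} has a unique solution in $\mathring\cH^m_2$, and $\|U\|_{L_2}\le N\|F\|_{L_2}$.
\end{lemma}

\begin{lemma}\label{cacc}
Let $R_0\ge1$ and let $u$ be a local solution of $\cP u=D^{m*}h$ in $\cB_1$. For $r<1$,
\[
\sum_{j\le m}\|D^ju\|_{L_2(\cB_r)}\le N(r)\big(\|u\|_{L_1(\cB_1)}+\|h\|_{L_2(\cB_1)}\big).
\]
\end{lemma}

\begin{proof}
Let $1/2\le r<R<1$, and let $\zeta$ be a cutoff between $\cB_r$ and $\cB_R$. Apply Lemma \ref{L2} to $\zeta u$ with $\lambda=(L/(R-r))^{2m}$, $L$ large. Each derivative falling on $\zeta$ gains a factor $1/L$. Interpolating the intermediate derivatives in $x$, we get
\[
\|D^mu\|_{L_2(\cB_r)}\le\frac NL\|D^mu\|_{L_2(\cB_R)}+\frac{NL^m}{(R-r)^m}\|u\|_{L_2(\cB_R)}+N\|h\|_{L_2(\cB_1)}.
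\]
For $L\ge2N$, the iteration lemma \cite[Lemma 6.1]{Gi} removes the first term on the right. The embedding $\mathring\cH^m_2\subset L_s$, $s=2+4m/d$, now gives
\[
\|u\|_{L_s(\cB_r)}\le N(R-r)^{-N}\big(\|u\|_{L_2(\cB_R)}+\|h\|_{L_2(\cB_1)}\big).
\]
Interpolate $L_2$ between $L_1$ and $L_s$, and use Young's inequality and the iteration lemma again. This replaces $\|u\|_{L_2}$ by $\|u\|_{L_1}$, and the lemma follows.
\end{proof}

The next lemma is the usual localization of the solvability theorems in $\cH^m_s$ and $W^{1,2m}_s$ of \cite[Theorems 1--4]{DK1}; see the proofs of \cite[Lemmas 5.1 and 5.2]{CK}.

\begin{lemma}\label{flat}
Let $\Pi$ be $\bR^d$ or $\{x_1>0\}$, and let $\cP_0$ be an operator as above whose coefficients depend only on $t$. The Cauchy--Dirichlet problem for $\cP_0$ on $(-1,1)\times\Pi$ with zero initial value is uniquely solvable in $\mathring\cH^m_2$, with constant $N$. If $0<r<R\le1$ and $v$ is a local solution, relative to $\Pi$, of $\cP_0v=g$ in $\cB_R$, then for $s=2(d+2m)$
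\[
\|v\|_{W^{1,2m}_s(\cB_r\cap(\bR\times\Pi))}\le N(r,R)\big(\|v\|_{L_2(\cB_R)}+\|g\|_{L_\infty(\cB_R)}\big).
\]
\end{lemma}

By Sobolev embedding, the norm on the left controls $\sup|D^jv|$ for $j\le m$, the $C^{1/2}$ norm of $D^mv$ in $x$, and the $C^{1-1/(4m)}$ norm of $v$ in $t$.

We use the John--Str\"omberg lemma \cite{St} in the following form.

\begin{lemma}\label{JS}
Let $n_0=\rho^{-d-2m}$. Suppose that for each $\rho$-adic subcube $Q$ of $Q_0$, including $Q_0$, there is a constant $c_Q$ such that $E_Q=\{X\in Q:|f-c_Q|>M\}$ has measure at most $|Q|/(4n_0)$. Then
$|\{X\in Q_0:|f-c_{Q_0}|>2kM\}|\le2^{-k}|Q_0|$ for $k\ge1$.
\end{lemma}

\begin{proof}
The maximal cubes $Q$ with $|E_{Q_0}\cap Q|>|Q|/(2n_0)$ cover almost all of $E_{Q_0}$ and have total measure at most $|Q_0|/2$. By maximality $|E_{Q_0}\cap Q|\le|Q|/2$. Hence $Q\not\subset E_{Q_0}\cup E_Q$ and $|c_Q-c_{Q_0}|\le2M$. Repeat in each $Q$.
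\end{proof}

\begin{lemma}\label{averages}
Let $2\le s_1\le s_2<\infty$ and $E=I\times J$.
\begin{enumerate}[(a)]
\item Suppose that $f$ vanishes on $E$ outside $I\times\bigcup_iJ_i$. Suppose that for each $i$ the interval $I$ is covered by intervals $I_{ij}$ of total length at most $L|I|$, with $\av{f}_{\bs,I_{ij}\times J_i}\le M_i$. Then $\av{f}_{\bs,E}^{s_1}\le L\sum_iM_i^{s_1}|J_i|/|J|$.
\item If $E_i=I_i\times J_i\subset E$ are disjoint, then $\sum_i|E_i|\av{f}_{\bs',E_i}\le|E|\av{f}_{\bs',E}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality in $L_{s_2/s_1}(I)$. For (b), let $a=s_1'\ge b=s_2'$. For fixed $t$, the $J_i$ with $t\in I_i$ are disjoint, so by concavity
\[
\sum_{i:\,t\in I_i}|J_i|\av{f(t,\cdot)}_{a,J_i}^b\le|J|\av{f(t,\cdot)}_{a,J}^b.
\]
Integration gives $\sum_i|E_i|\av{f}_{\bs',E_i}^b\le|E|\av{f}_{\bs',E}^b$. Now use H\"older's inequality.
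\end{proof}

\section{Interior and boundary estimates}

The errors in this section are linear in $\gamma$ and $\theta$. Let $R_0\ge1$, and let $u$ be a local solution of $\cP u=0$ in $\cB_1$. We distinguish two cases.
\begin{itemize}
\item \emph{Interior case:} $B_1\subset\Omega$. Put $\eps=\gamma$ and let $Y\in\cB_{1/8}$. A \emph{model} is a polynomial $\phi(x)$ of degree at most $m$. Its \emph{slope} is $D^m\phi$.
\item \emph{Boundary case:} $0\in\partial\Omega$, and Assumption \ref{ass} (ii) holds in $B_1$ with $\nu=e_1$. Put $\eps=\gamma+\theta$ and $Y=0$. A \emph{model} is $\phi=a(x_1)_+^m/m!$ with $a\in\bC^n$. Its \emph{slope} is the value of $D^m\phi$ on $\{x_1>0\}$, which has norm $|a|$.
\end{itemize}
Set $A_0(t)=(A(t,\cdot))_{B_{1/2}}$. Since $A$ is bounded,
\[
\|A-A_0\|_{L_1(\cB_1)}+\|A-A_0\|_{L_2(\cB_1)}^2\le N\gamma.
\]

\begin{lemma}\label{step}
There are $\rho\le1/8$, a power of $1/2$, and $N_1$, both depending only on $d,m,n,\delta$, with the following property. If $\phi$ is a model with slope $\xi$ and $e=\av{u-\phi}_{1,\cB_1}$, then there is a model $\phi'$ with slope $\xi'$ such that
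\[
\rho^{-m}\av{u-\phi'}_{1,\cB_\rho(Y)}\le\tfrac12e+N_1\eps|\xi|,\qquad|\xi'-\xi|\le N_1(e+\eps|\xi|).
\]
\end{lemma}

\begin{proof}
In the interior case let $\Pi=\bR^d$, $\chi=1$, $y=u-\phi$, and $h=(A_0-A)\xi$. In the boundary case let $\Pi=\{x_1>0\}$,
\[
y=u-\phi(\cdot-2\eps e_1),\qquad h=(A_0-A1_{\{x_1>2\eps\}})\xi1_\Omega,
\]
and let $\chi(x_1)$ be smooth, equal to $0$ for $x_1\le2\eps$ and to $1$ for $x_1\ge3\eps$, with $|D^j\chi|\le N\eps^{-j}$ for $j\le m$.

Since $A_0\xi$ does not depend on $x$, in both cases $y$ is a local solution of $\cP y=D^{m*}h$. On $\cB_1$ we have
\[
\|y-(u-\phi)\|_{L_1}+\|h\|_{L_1}\le N\eps|\xi|,\qquad\|h\|_{L_2}\le N\eps^{1/2}|\xi|.
\]
With $\kappa=\eps^{1/2}e+\eps|\xi|$, Lemma \ref{cacc} gives
\begin{equation}\label{half}
\eps^{1/2}\sum_{j\le m}\|D^jy\|_{L_2(\cB_{7/8})}\le N\kappa.
\end{equation}

Let $\cP_0$ have the coefficients $A_0$, and let $\mathfrak f=\cP_0(\chi y)$. Testing the equation for $y$ with $\chi\varphi$, we find
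\[
\mathfrak f(\varphi)=\int(h-AD^my)\cdot D^m(\chi\varphi)+A_0D^m(\chi y)\cdot D^m\varphi.
\]
Suppose that $\varphi$ is supported in $\cB_{3/4}$, vanishes outside $\bR\times\Pi$, and has bounded spatial derivatives up to order $m$. We claim that
\begin{equation}\label{residual}
|\mathfrak f(\varphi)|\le N\kappa\|D^m\varphi\|_{L_\infty}.
\end{equation}
In the interior case, and for $x_1>3\eps$ in the boundary case, the integrand is $(h+(A_0-A)D^my)\cdot D^m\varphi$. Its contribution is bounded by \eqref{half} and the Cauchy--Schwarz inequality. There remains the strip $\cB_{3/4}\cap\{0<x_1<3\eps\}$, of measure at most $N\eps$. There $|D^m(\chi\varphi)|\le N\|D^m\varphi\|_{L_\infty}$ by Taylor's formula. As $y=0$ for $x_1<-\eps$, Poincar\'e's inequality in $x_1$ bounds the $L_2$ norm of $D^m(\chi y)$ on the strip by $N\|D^my\|_{L_2(\cB_{7/8})}$. So \eqref{residual} follows from \eqref{half}.

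Take $\eta\in C_0^\infty(\cB_{3/4})$ with $\eta=1$ on $\cB_{1/2}$. Let $z\in\mathring\cH^m_2((-1,1)\times\Pi)$ solve $\cP_0z=\eta\mathfrak f$ with $z(-1)=0$. Given $|g|\le1_{\cB_1}$, let $\psi$ solve the adjoint problem $\cP_0^*\psi=g$, $\psi(1)=0$, in the same space. By Lemma \ref{flat}, $|D^j\psi|\le N$ on $\cB_{3/4}$ for $j\le m$. Hence $|\int z\cdot g|=|\mathfrak f(\eta\psi)|\le N\kappa$, that is, $\|z\|_{L_1(\cB_1)}\le N\kappa$.

The function $v=\chi y-z$ is a local solution of $\cP_0v=0$ in $\cB_{1/2}$, relative to $\Pi$. Using \eqref{half} for $(1-\chi)y$, we get
\[
\|u-\phi-v\|_{L_1(\cB_{1/2})}\le N\kappa,\qquad\|v\|_{L_1(\cB_{1/2})}\le N(e+\eps|\xi|).
\]
Let $\phi_v$ be the Taylor polynomial of $v$ at $Y$ of degree $m$ in $x$, multiplied by $1_\Pi$. It is a model, because in the boundary case $D^\beta v(0)=0$ for $|\beta|\le m$, $\beta\ne me_1$. By Lemmas \ref{cacc} and \ref{flat}, its slope is at most $N(e+\eps|\xi|)$, and $|v-\phi_v|\le N\rho^{m+1/2}(e+\eps|\xi|)$ on $\cB_\rho(Y)$. Thus $\phi'=\phi+\phi_v$ satisfies
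\[
\rho^{-m}\av{u-\phi'}_{1,\cB_\rho(Y)}\le N\rho^{1/2}(e+\eps|\xi|)+N\rho^{-d-3m}(\eps^{1/2}e+\eps|\xi|).
\]
Choose $\rho$ small, and then use the smallness of $\eps$.
\end{proof}

\begin{lemma}\label{growth}
If $0\in\partial\Omega$, then
$\av{D^mu}_{2,\cB_r}\le Nr^{-N(\gamma+\theta)}\av{D^mu}_{2,\cB_1}$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be the vector of Assumption \ref{ass} (ii) for $B_{\rho^k}$. The point $x$ of length $\rho^{k+1}/2$ in the direction of $\nu_k-\nu_{k+1}$ satisfies
$x\cdot\nu_k=-x\cdot\nu_{k+1}=\rho^{k+1}|\nu_k-\nu_{k+1}|/4$.
It cannot lie both in and outside $\Omega$, so $|\nu_k-\nu_{k+1}|\le4\theta/\rho$.

Start with $a_0=0$. Apply Lemma \ref{step} at scale $\rho^k$, and then replace $\nu_k$ by $\nu_{k+1}$. We obtain vectors $a_k$ such that $e_k=\rho^{-km}\av{u-a_k(x\cdot\nu_k)_+^m/m!}_{1,\cB_{\rho^k}}$ satisfies
\[
|a_{k+1}|\le|a_k|+N_1(e_k+\eps|a_k|),\qquad e_{k+1}\le\tfrac12e_k+N_1\eps|a_k|+N\theta|a_{k+1}|.
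\]
Consequently $|a_k|+2N_1e_k$ grows at most by the factor $1+N\eps$ at each step. Also $e_0\le N\av{D^mu}_{2,\cB_1}$ by Poincar\'e's inequality, since $u=0$ for $x\cdot\nu_0<-\theta$. Hence $r^{-m}\av{u}_{1,\cB_r}\le Nr^{-N\eps}\av{D^mu}_{2,\cB_1}$, and Lemma \ref{cacc} completes the proof.
\end{proof}

\begin{lemma}\label{gradient}
In the interior case, every model $\phi$ with slope $\xi$ satisfies
\[
\av{D^mu-\xi}_{2,\cB_{1/4}}\le N\big(\av{u-\phi}_{1,\cB_1}+\gamma|\xi|\big).
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty(B_{3/4})$ with $\zeta=1$ on $B_{1/2}$, and let $b=1_{\{|t|<1\}}\zeta(x)(A-A_0)$. Then $\|b\|_{L_1}\le N\gamma$. We first show that
\begin{equation}\label{oscb}
\osc_x(b,\cB_r(X))\le N\gamma\quad\text{for all }X\text{ and }r.
\end{equation}
This is clear unless $r<1/32$ and $B_r(x)$ meets $B_{3/4}$. In that case write $\cB_r(X)=I\times B_r(x)$. Any ball of radius $r$ centered in $B_{1/2}$ is joined to $B_r(x)$ by a chain of at most $N/r$ balls of radius $r$, consecutive ones lying in a ball of radius $2r$ inside $B_1$. Apply Assumption \ref{ass} (i) along the chains, and cover $B_{1/2}$ by $Nr^{-d}$ such balls. This gives $\av{A-A_0}_{1,\cB_r(X)}\le N\gamma/r$. Since $\zeta$ oscillates by at most $Nr$ on $B_r(x)$, \eqref{oscb} follows.

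Let $\cT=D^\alpha(\partial_t+(-\Delta)^m)^{-1}$ with $|\alpha|=2m$. It is bounded on $L_2$, and its kernel is smooth off the origin and parabolically homogeneous of degree $-d-2m$. So it is of weak type $(1,1)$. We claim that
\begin{equation}\label{Tb}
\|\cT b\|_{L_2(\cB_1)}\le N\gamma.
\end{equation}
Let $Q$ be any cube, with center $X_Q=(t_Q,x_Q)$, and let $r=\sqrt d\,\ell(Q)$. Put $\bar b(t)=(b(t,\cdot))_{B_r(x_Q)}$. By \eqref{oscb} and telescoping,
$\av{b-\bar b}_{1,\cB_{2^kr}(X_Q)}\le N(k+1)\gamma$.
For large $L$ write
\[
b=\bar b(t)\zeta(x/L)+b_1+b_2,
\]
with $b_1$ supported in $\cB_{4r}(X_Q)$ and $b_2$ supported outside it. Since $\bar b$ is bounded and supported in $[-1,1]$, $\cT$ of the first term is $O(L^{-2m})$ uniformly. Next, $\|b_1\|_{L_1}\le N\gamma|Q|$. By the smoothness of the kernel, the oscillation of $\cT b_2$ on $Q$ is at most $N\sum_k2^{-k}(k+1)\gamma+o(1)$ as $L\to\infty$. By the weak type bound for $\cT b_1$, the function $\cT b$ therefore satisfies the hypothesis of Lemma \ref{JS} for dyadic cubes, with $M=N\gamma$. For a fixed cube $Q_0\supset\cB_1$, the weak type bound for $\cT b$ itself gives $|c_{Q_0}|\le N\gamma$. This proves \eqref{Tb}.

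Let $z$ solve $z_t+(-\Delta)^mz=D^{m*}(b\xi)$ with $z=0$ for $t<-1$. By \eqref{Tb}, $\|D^mz\|_{L_2(\cB_1)}\le N\gamma|\xi|$. The kernel of $D^me^{-t(-\Delta)^m}$ has $L_1$ norm $Nt^{-1/2}$, so also $\|z\|_{L_1(\cB_1)}\le N\gamma|\xi|$. In $\cB_{1/2}$,
\[
\cP(u-\phi+z)=D^{m*}\big((A-A_\Delta)D^mz\big).
\]
Apply Lemma \ref{cacc} to $u-\phi+z$.
\end{proof}

\section{Martingale argument}

We call $\bs=(s_1,s_2)$ \emph{admissible} if
\[
2\le s_1\le s_2<\infty,\qquad\theta s_1\le c_0,\qquad\gamma\sqrt{s_1s_2}\le c_0,
\]
where $c_0=c_0(d,m,n,\delta)$ is small enough for the next two proofs. For a cube $Q$ let $r_Q=8\sqrt d\,\ell(Q)$ and $\cB_Q=\cB_{r_Q}(X_Q)$.

\begin{proposition}\label{interior}
Let $\bs$ be admissible. Suppose that $r_{Q_*}\le R_0$, $\cB_{Q_*}\subset\bR\times\Omega$, and $u$ is a local solution of $\cP u=0$ in $\cB_{Q_*}$. Then
$\av{D^mu}_{\bs,Q_*}\le N\av{D^mu}_{2,\cB_{Q_*}}$.
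\end{proposition}

\begin{proof}
Write $V=D^mu$ and assume $\av{V}_{2,\cB_{Q_*}}=1$. All cubes below are $\rho$-adic subcubes of $Q_*$, with $\rho$ from Lemma \ref{step}.

\emph{Step 1: a polynomial for each cube.}
Since $u_t=-D^{m*}(AV)$, the parabolic Poincar\'e inequality gives a polynomial $\phi_{Q_*}(x)$ of degree less than $m$ with $\av{u-\phi_{Q_*}}_{1,\cB_{Q_*}}\le Nr_{Q_*}^m$. Repeated use of Lemma \ref{step} gives a model $\phi_Q$ with slope $\xi_Q$ for each $Q$. With $e_Q=r_Q^{-m}\av{u-\phi_Q}_{1,\cB_Q}$, every child $Q'$ of $Q$ satisfies
\begin{equation}\label{tree}
e_{Q'}\le\tfrac12e_Q+N_1\gamma|\xi_Q|,\qquad|\xi_{Q'}-\xi_Q|\le N_1(e_Q+\gamma|\xi_Q|).
\end{equation}
As in Lemma \ref{growth}, $|\xi_Q|\le N(1+N\gamma)^k$ in generation $k$. This is at most $N$ up to generation $k_0=\lceil\log_2(1/\gamma)\rceil$. By \eqref{tree}, $e_Q\le N_2\gamma$ in generation $k_0$, where we may take $N_2\ge4N_1$. By Lemma \ref{averages} (a), it suffices to prove $\av{V}_{\bs,Q_0}\le N$ for each cube $Q_0=I_0\times J_0$ of that generation. From now on we count generations from $Q_0$.

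Put $H_Q=1+|\xi_Q|$, so that $H_{Q_0}\le N$. For $Q\subset Q_0$ and its children $Q'$,
\begin{equation}\label{relative}
e_Q\le N_2\gamma H_Q,\qquad\tfrac34H_Q\le H_{Q'}\le2H_Q.
\end{equation}
Indeed, the first inequality implies the second by \eqref{tree} for small $\gamma$, and then $e_{Q'}\le\frac34N_2\gamma H_Q\le N_2\gamma H_{Q'}$. Lemma \ref{gradient} now gives
\begin{equation}\label{P1}
\av{V-\xi_Q}_{2,Q}\le N\gamma H_Q.
\end{equation}

\emph{Step 2: spatial averages.}
By \eqref{relative} and the equivalence of norms on polynomials, $|D^{m-1}(\phi_{Q'}-\phi_Q)|\le N\gamma\ell(Q)H_Q$ on $Q'$. By \eqref{relative}, \eqref{P1}, and interpolation, the same bound holds for $\av{D^{m-1}(u-\phi_Q)}_{1,Q}$. The quantity $\ell(Q)H_Q$ at least halves in each generation. Summing over generations, we obtain
\begin{equation}\label{sup}
|D^{m-1}(u-\phi_Q)|\le N\gamma\ell(Q)H_Q\quad\text{a.e. in }Q.
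\end{equation}
On a cube $Q=I\times J$ of generation $k$, define
\[
g_k(t,x)=(V(t,\cdot))_J,\qquad H_k(t,x)=H_Q.
\]
We discard a null set of times. Recall that $|(Df)_J|\le N\|f\|_{L_\infty(J)}/\ell(Q)$ for $f\in W^1_1(J)$. Taking $f=D^{m-1}(u(t,\cdot)-\phi_Q)$ gives
\begin{equation}\label{P2}
|g_k-\xi_Q|\le N\gamma H_Q\quad\text{on }Q.
\end{equation}
Let $t,t'$ lie in one time interval $I'\subset I$ of generation $j\ge k$. Take $f=D^{m-1}(u(t,\cdot)-u(t',\cdot))$, and use \eqref{sup} on all cubes $I'\times J'\subset Q$. Since the models do not depend on time,
\begin{equation}\label{P3}
|g_k(t,x)-g_k(t',x)|\le N2^{k-j}\gamma H_Q\quad(x\in J).
\end{equation}

\emph{Step 3: the quadratic variation.}
On $Q=I\times J$ of generation $k$, set
\[
a_k(t,x)=(\gamma H_Q)^{-2}\av{g_{k+1}(t,\cdot)-g_k(t,\cdot)}_{2,J}^2.
\]
Let $Z_j=\sum_{k<j}a_k$ and $Z=\sum_ka_k$. We claim that
\begin{equation}\label{expZ}
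(e^{cZ})_{Q_0}\le N.
\end{equation}
By \eqref{P2} and \eqref{tree}, $a_k\le N$. By \eqref{P3} for $g_k$ and $g_{k+1}$, the oscillation of $a_k$ on a cube $Q$ of generation $j>k$ is at most $N2^{k-j}$. So $Z_j$ oscillates by at most $N$ on $Q$. For the remaining terms, the orthogonality of martingale differences in $x$ and \eqref{P1} give
\[
\int_Q\sum_{k\ge j}H_k^2a_k=\gamma^{-2}\int_Q|V-g_j|^2\le NH_Q^2|Q|.
\]
Let $E$ be the union of the maximal cubes $Q'\subset Q$ with $H_{Q'}<H_Q/2$. Each has $|\xi_{Q'}-\xi_Q|>H_Q/2$, so $\av{V-\xi_Q}_{2,Q'}\ge H_Q/4$ by \eqref{P1} on $Q'$. By \eqref{P1} on $Q$, $|E|\le N\gamma^2|Q|$. The last display gives $\int_{Q\setminus E}(Z-Z_j)\le N|Q|$. By Chebyshev's inequality, Lemma \ref{JS} applies to $Z$ with $M=N$ and $c_{Q_0}=0$. This proves \eqref{expZ}.

\emph{Step 4: a supermartingale.}
Fix $t$, and let $\mathbb E_k$ denote averaging over spatial cubes of generation $k$. Put $G_k=(1+|g_k|^2)^{s_1}$. By \eqref{P2}, $1+|g_k|^2$ is comparable to $H_k^2$, and $|g_{k+1}-g_k|\le N\gamma H_k$. Since $s_1\gamma\le1$, the Hessian of $g\mapsto(1+|g|^2)^{s_1}$ is at most $Ns_1^2G_kH_k^{-2}$ on the segment from $g_k$ to $g_{k+1}$. The linear term in Taylor's formula has mean zero. Therefore
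\[
\mathbb E_kG_{k+1}\le(1+\beta a_k)G_k,\qquad\beta=Ns_1^2\gamma^2.
\]
As $a_k(t,\cdot)$ is constant on spatial cubes of generation $k$, the sequence $G_ke^{-\beta Z_k}$ is a supermartingale. Also $G_0\le N^{s_1}$. By Fatou's lemma, $(|V|^{2s_1}e^{-\beta Z})_{J_0}\le N^{s_1}$. The Cauchy--Schwarz inequality and $Z\ge0$ give
$(|V|^{s_1})_{J_0}\le N^{s_1}(e^{\beta Z})_{J_0}$.
Raise this to the power $s_2/s_1\ge1$, use Jensen's inequality, and average in $t$:
\[
\av{V}_{\bs,Q_0}^{s_2}\le N^{s_2}\big(e^{Ns_1s_2\gamma^2Z}\big)_{Q_0}.
\]
Since $s_1s_2\gamma^2\le c_0^2$, the result follows from \eqref{expZ}.
\end{proof}

\begin{proposition}\label{RH}
Let $\bs$ be admissible and $\ell(Q)\le1\le R_0$. If $u$ is a local solution of $\cP u+u=0$ in $2Q$, then $U=(D^\alpha u)_{|\alpha|\le m}$ satisfies
\[
\av{U}_{\bs,Q}\le N\av{U}_{1/2,2Q}.
\]
\end{proposition}

\begin{proof}
First let $\cP u=0$ in $\cB_r(X)$, $r\le R_0$. We show that, for some $\kappa=\kappa(d)>0$,
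\begin{equation}\label{RH0}
\av{D^mu}_{\bs,\cB_{\kappa r}(X)}\le N\av{D^mu}_{2,\cB_r(X)}.
\end{equation}
If $\dist(x,\partial\Omega)\ge r/32$, this is trivial or follows from Proposition \ref{interior}. Otherwise we recenter at a boundary point and rescale. It then suffices to prove $\av{D^mu}_{\bs,\cB_{1/8}}\le N$ when $0\in\partial\Omega$ and $\av{D^mu}_{2,\cB_1}=1$.

Decompose $\Omega$ into Whitney cubes $J$ with $16\sqrt d\,\ell(J)\le\dist(J,\partial\Omega)\le N\ell(J)$. If a cube $P=I\times J$ meets $\cB_{1/8}$, then $\cB_P\subset\cB_{2\dist(J,\partial\Omega)}(Y)$ for some $Y\in\cB_{1/2}\cap(\bR\times\partial\Omega)$. By Proposition \ref{interior} and Lemma \ref{growth},
$\av{D^mu}_{\bs,P}\le N\ell(J)^{-N(\gamma+\theta)}$.
For small $c_0$ we have $N(\gamma+\theta)s_1\le1/4$, and Lemma \ref{averages} (a) gives
\[
\av{D^mu}_{\bs,\cB_{1/8}}^{s_1}\le N^{s_1}\sum_{J\cap B_{1/8}\ne\emptyset}|J|\,\ell(J)^{-1/4}.
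\]
To bound the sum, let $\theta_0=\theta_0(d)$ be small and $\theta\le\theta_0$. By flatness, the part of $\partial\Omega$ in a ball of radius $R\le1$ centered on $\partial\Omega$ is covered by $N(d)\theta_0^{1-d}\le\theta_0^{1/2-d}$ such balls of radius $\theta_0R$. By iteration, $|\{x\in B_{1/2}:\dist(x,\partial\Omega)<R\}|\le NR^{1/2}$. Hence the sum is at most $N$, and \eqref{RH0} follows.

For $\cP u+u=0$ we use Agmon's device. The function $\tilde u=u(t,x)e^{i\tau}$ solves $\cP\tilde u+(-1)^mD_\tau^{2m}\tilde u=0$ on $\Omega\times\bR$. Assumption \ref{ass} holds for this problem with $(N\gamma,\theta)$, and $|D^m_{x,\tau}\tilde u|=|U|$. So \eqref{RH0} in dimension $d+1$ gives the same inequality for $U$, on all cylinders in $2Q$ of radius at most $1$. By covering, $\av{U}_{\bs,Q}\le N\av{U}_{2,\frac32Q}$.

The pair $(4,4)$ is admissible since $\gamma,\theta\le c$. Hence covering also gives
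$\av{U}_{4,aQ}\le N(b-a)^{-N}\av{U}_{2,bQ}$ for $1\le a<b<2$.
Interpolate $L_2$ between $L_{1/2}$ and $L_4$ and use the iteration lemma. We obtain $\av{U}_{2,\frac32Q}\le N\av{U}_{1/2,2Q}$.
\end{proof}

\section{Sparse domination}

In this section $T=\infty$, $\lambda=1$, and $R_0^{2m}\ge\Lambda$. Let $S\colon F\mapsto U$ be the solution operator of Lemma \ref{L2}. We regard it as an operator on $L_2(\bR^{d+1})$, by restriction and extension by zero. Then $S^*$ is the solution operator of the adjoint problem. Let $\cD_0$ be the lattice of unit cubes and $\cD$ the family of all their dyadic subcubes. Fix admissible pairs $\br$ and $\bs$, and let $F,G$ be bounded with bounded supports.

\begin{lemma}\label{weak}
For $Q\in\cD$ we have $\av{S(F1_{3Q})}_{1/2,3Q}\le N\av{F}_{\br',3Q}$.
\end{lemma}

\begin{proof}
Since $3Q$ is a union of $3^{d+1}$ cubes of $\cD$, it suffices to prove
\[
|\{|SF|>\tau\}|\le N|Q|/\tau\qquad(\tau\ge1)
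\]
when $F$ is supported in $Q$ and $\av{F}_{\br',Q}=1$. Let $P_i$ be the maximal dyadic subcubes of $Q$ with $\av{F}_{\br',P_i}>\tau$, and let $E=\bigcup P_i$. Then $\av{F}_{\br',P_i}\le N\tau$, and $|E|\le|Q|/\tau$ by Lemma \ref{averages} (b). Off $E$ we have $|F|\le\tau$, so $\|S(F1_{E^c})\|_{L_2}^2\le N\tau|Q|$.

Let $h\in L_2$ vanish on $E^*=\bigcup3P_i$. Proposition \ref{RH} for the adjoint problem applies to $S^*h$ on each $P_i$. With $M$ the parabolic maximal operator,
\[
\Big|\int S(F1_E)\cdot h\Big|\le N\tau\sum_i|P_i|\av{S^*h}_{\br,P_i}\le N\tau\int_EM(S^*h)\le N\tau|E|^{1/2}\|h\|_{L_2}.
\]
Thus $\int_{(E^*)^c}|S(F1_E)|^2\le N\tau|Q|$. Since $|E^*|\le N|Q|/\tau$, Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{sparse}
There is a family $\cS$, with $\cD_0\subset\cS\subset\cD$, whose members $Q$ contain pairwise disjoint sets of measure at least $|Q|/2$, such that
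\begin{equation}\label{sparsebound}
\begin{split}
\int|SF||G|\le{}&N\sum_{Q\in\cS}|Q|\av{F}_{\br',3Q}\av{G}_{\bs',Q}\\
&+N\sum_{Q,Q'\in\cD_0}e^{-c|X_Q-X_{Q'}|}\av{F}_{\br',Q'}\av{G}_{\bs',Q}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For $Q\in\cD$ put $V_Q=S(F1_{3Q})$ and $a=\av{F}_{\br',3Q}$. Let $P_i$ be the maximal dyadic subcubes of $Q$ for which $\av{F}_{\br',3P_i}>\tau a$ or $\av{V_Q}_{1/2,3P_i}>\tau a$. By the Vitali covering lemma and Lemmas \ref{averages} (b) and \ref{weak}, $\sum|P_i|\le N\tau^{-1/2}|Q|$. Fix $\tau=N$ so that this is at most $|Q|/2$.

By maximality, both averages over $3P_i$ are at most $Na$, and $|V_Q|\le Na$ a.e. on $Q\setminus\bigcup P_i$. The difference $V_Q-V_{P_i}$ comes from a solution of the homogeneous system in $3P_i$. By Proposition \ref{RH} and Lemma \ref{weak}, $\av{V_Q-V_{P_i}}_{\bs,P_i}\le Na$. H\"older's inequality and Lemma \ref{averages} (b) give
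\[
\int_Q|V_Q||G|\le Na|Q|\av{G}_{\bs',Q}+\sum_i\int_{P_i}|V_{P_i}||G|.
\]
Iterate, starting from each unit cube. The remainder tends to zero, because $\int_P|V_P||G|\le N|P|\|F\|_{L_\infty}\|G\|_{L_\infty}$. So $\sum_{Q\in\cD_0}\int_Q|V_Q||G|$ is bounded by the first sum in \eqref{sparsebound}.

It remains to estimate $S(F1_{Q'})$ on $Q$ for unit cubes $Q'\not\subset3Q$. Let $\varphi$ be bounded and smooth, with $|\varphi_t|\le c$ and $|D^j\varphi|\le c$ for $1\le j\le m$. Applying Lemma \ref{L2} to $e^\varphi u$ and absorbing the commutators shows that $e^\varphi Se^{-\varphi}$ has norm at most $N$ on $L_2$. Hence $1_{2Q}S1_{2Q'}$ has norm at most $Ne^{-c|X_Q-X_{Q'}|}$. The boxes $2Q$ and $2Q'$ have disjoint interiors. Using Proposition \ref{RH} twice, with suprema over the unit ball of $L_2(2Q)$, we get
\begin{align*}
\av{S(F1_{Q'})}_{\bs,Q}&\le N\sup_h\Big|\int_{Q'}F\cdot S^*h\Big|
\le N\av{F}_{\br',Q'}\sup_h\|S^*h\|_{L_2(2Q')}\\
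&\le Ne^{-c|X_Q-X_{Q'}|}\av{F}_{\br',Q'}.\qedhere
\end{align*}
\end{proof}

\section{Proofs of main theorems}\label{proofs}

We start with reductions common to Theorems \ref{mixed} and \ref{unmixed}. For $\lambda\ge1$, the lower order terms change $F$ by a linear function of $U$ of size at most $NK\lambda^{-1/(2m)}|U|$. For large $\lambda$ they are handled by a Neumann series, which converges both in $L_2$ and in the weighted space. So we assume that they vanish and that $\lambda\ge\Lambda R_0^{-2m}$. Parabolic scaling preserves doubling constants, Muckenhoupt constants, and norms of maximal operators. We may therefore take $\lambda=1$.

Let $F,G$ be bounded, with bounded supports, and zero outside $\Omega_T$. Only cubes meeting $\Omega_T$ contribute to \eqref{sparsebound}, and we discard the others. By flatness, $|3Q\cap\Omega_T|\ge c|Q|$. By the weak type bound for $M$, every $\cS'\subset\cS$ satisfies
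\[
\sum_{Q\in\cS'}|Q|\le2\Big|\bigcup_{\cS'}Q\Big|\le N\Big|\bigcup_{\cS'}(3Q\cap\Omega_T)\Big|.
\]
For countably many Borel sets and a measure without atoms, such a Carleson condition is equivalent to sparseness \cite[Theorem 1.3]{Ha}. That is, there are pairwise disjoint sets
\begin{equation}\label{EQ}
E_Q\subset3Q\cap\Omega_T,\qquad|E_Q|\ge c|Q|\qquad(Q\in\cS).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mixed}]
In case (a) take
\[
\br=(2\check p,\,2\max(\check p,\check q)),\qquad\bs=(2\hat p,\,2\max(\hat p,\hat q)).
\]
In case (b) take all four entries equal to $2\max(\hat p,\check p,\hat q,\check q)$. If $c$ is small, then $\br,\bs,2\br,2\bs$ are admissible.

\emph{The bound for $S$.}
Let $M_i$ be the maximal operator of $\cX_i$, and put
\[
\cM_{(a,b)}F=\big(M_2[(M_1|F|^a)^{b/a}]\big)^{1/b}.
\]
This operator is bounded on $L_{p,q,w}$ if $b\le a<p$, $b<q$, $w_1\in A_{p/a}$, and $w_2\in A_{q/b}$. Indeed, $M_1$ is bounded on $L_{p/a}(w_1)$. By Fubini's theorem, $M_2$ is bounded on $L_{p/b}(\tilde w;L_{p/b}(w_1))$ for all $\tilde w\in A_{p/b}(\cX_2)$. By Rubio de Francia extrapolation \cite[Theorem 2.5]{DK3}, it is bounded on $L_{q/b}(w_2;L_{p/b}(w_1))$. By the definition of the indices, $\cM_{\br'}$ is thus bounded on $L_{p,q,w}$, and $\cM_{\bs'}$ is bounded on the dual space $L_{p',q',\sigma}$, $\sigma=w_1^{1-p'}w_2^{1-q'}$.

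If $X\in\Omega_T$ and a box $E$ lies in $\cB_R(X)$, then
$\av{F}_{\br',E}\le NR^{d+2m}|E|^{-1}\cM_{\br'}F(X)$, and likewise for $G$. Use this with $X\in E_Q$ in both sums of \eqref{sparsebound}; in the second, the exponential absorbs the power of $R$. By \eqref{EQ},
\begin{equation}\label{bilinear}
\int|SF||G|\le N\int_{\Omega_T}\cM_{\br'}F\,\cM_{\bs'}G\le N_0\|F\|_{L_{p,q,w}}\|G\|_{L_{p',q',\sigma}}.
\end{equation}

\emph{Existence.}
Let $u$ be the $\mathring\cH^m_2$ solution on $\bR\times\Omega$ with data $F$ as above. By \eqref{bilinear} and the equation, $u\in\cH^m_{p,q,w}$. We must approximate it by test functions. Cutoffs at infinity converge in $\cH^m_{p,q,w}$, so it suffices to approximate $\zeta u$ for $\zeta\in C_0^\infty(\bR^{d+1})$.

Since $2\bs$ is admissible, \eqref{bilinear} also holds for the unweighted space $L_{\bs}=L_{s_2}(\bR;L_{s_1}(\bR^d))$. Hence $U\in L_{\bs}$. On bounded sets $L_{\bs}$ embeds in $L_{p,q,w}$, by duality from the bound for $\cM_{\bs'}$. So we may approximate in the unweighted norm, keeping supports bounded. First mollify in $t$, so that the time derivative lies in $L_{\bs}$. Next cut off at distance $1/k$ from $\partial\Omega$. The error tends to zero by Poincar\'e's inequality on balls of radius $N/k$ centered on $\partial\Omega$, since the function vanishes on a fixed portion of each. Finally mollify in $x$. Thus $u\in\mathring\cH^m_{p,q,w}$.

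General data are limits of their truncations in $L_{p,q,w}$, and also in $L_2$ if they belong to it. This gives existence, \eqref{estimate}, and agreement with the $\mathring\cH^m_2$ solution.

\emph{Uniqueness.}
Let $G$ be bounded with compact support in $\Omega_T$, and let $\psi$ solve the adjoint problem with data $G$. It vanishes at times after the support of $G$. By the preceding argument, there are $\psi_k\in C_0^\infty(\Omega_T)$ with $D^\alpha\psi_k\to D^\alpha\psi$ in $L_{p',q',\sigma}$ for $|\alpha|\le m$. The functional $u\mapsto\lim_k(\cP u+u)(\psi_k)$ is continuous on $\mathring\cH^m_{p,q,w}$. It equals $\int U\cdot G$ for test functions $u$, and hence for all $u$. If $\cP u+u=0$, it follows that $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unmixed}]
Here constants may also depend on $p$ and $K_2$. We adapt the standard weighted estimate for sparse forms; cf.\ \cite{CMP,BFP}. Let $\sigma=w^{1-p'}$, so that $[w]_{A_p},[\sigma]_{A_{p'}}\le K_w$. Take $\br=\bs=(s,s)$ with $s=N_3K_w$ and $N_3$ large. For small $c$, the pair $2\bs$ is admissible.

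Let $B_Q$ be a ball of $\cX$ of radius $4\sqrt d\,\ell(Q)$ centered in $Q\cap\Omega_T$. It contains $3Q\cap\cX$, and its measure is comparable to $|Q|$. With $a=(1+p)/2$ and $b=(1+p')/2$, put
\[
F_Q=\Big(\frac1{\sigma(5B_Q)}\int_{B_Q}|F/\sigma|^a\sigma\Big)^{1/a},\qquad
G_Q=\Big(\frac1{w(5B_Q)}\int_{B_Q}|G/w|^bw\Big)^{1/b}.
\]
By H\"older's inequality,
\[
\av{F}_{s',B_Q}\le(|F/\sigma|^a\sigma)_{B_Q}^{1/a}\,\av{\sigma}_{r,B_Q}^{1/a'},\qquad r=1+\frac{a(s'-1)}{a-s'}.
\]
For large $N_3$, \eqref{wRH} applies with this $r$. Arguing in the same way for $G$, we get
\begin{equation}\label{FQ}
\av{F}_{s',3Q}\le N\frac{\sigma(5B_Q)}{|Q|}F_Q,\qquad\av{G}_{s',Q}\le N\frac{w(5B_Q)}{|Q|}G_Q.
\end{equation}
By the Vitali lemma, $f\mapsto\sup_Q1_{B_Q}\sigma(5B_Q)^{-1}\int_{B_Q}|f|\sigma$ is of weak type $(1,1)$ with respect to $\sigma$, with constant $1$. So it is bounded on $L_{p/a}(\sigma)$, and
\[
\sum_{\cS}F_Q^p\,\sigma(E_Q)\le N\|F\|_{L_{p,w}}^p,\qquad\sum_{\cS}G_Q^{p'}w(E_Q)\le N\|G\|_{L_{p',\sigma}}^{p'},
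\]
the second inequality by symmetry.

Let $y=\sigma(5B_Q)/\sigma(E_Q)\ge1$, $z=w(5B_Q)/w(E_Q)\ge1$, and
\[
L=|Q|^{-1}w(5B_Q)^{1/p}\sigma(5B_Q)^{1/p'}\le N[w]_{A_p}^{1/p}.
\]
Since $c|Q|\le|E_Q|\le w(E_Q)^{1/p}\sigma(E_Q)^{1/p'}$, we have $y^{1/p'}z^{1/p}\le NL$. Hence
\[
\frac{\sigma(5B_Q)w(5B_Q)}{|Q|\,\sigma(E_Q)^{1/p}w(E_Q)^{1/p'}}=Ly^{1/p}z^{1/p'}\le NL^{\max(p,p')}\le NK_w.
\]
By H\"older's inequality, the first sum in \eqref{sparsebound} is at most $NK_w\|F\|_{L_{p,w}}\|G\|_{L_{p',\sigma}}$.

For unit cubes, \eqref{FQ} gives
\[
\av{F}_{s',Q'}\le N\sigma(5B_{Q'})^{1/p'}\|F\|_{L_{p,w}(B_{Q'})},\qquad
\av{G}_{s',Q}\le Nw(5B_Q)^{1/p}\|G\|_{L_{p',\sigma}(B_Q)}.
\]
The $A_p$ condition on a ball containing $5B_Q$ and $5B_{Q'}$ shows that
\[
\sigma(5B_{Q'})^{1/p'}w(5B_Q)^{1/p}\le NK_w(1+|X_Q-X_{Q'}|)^{d+2m}.
\]
The balls $B_Q$, $Q\in\cD_0$, have bounded overlap. By Young's convolution inequality, the second sum in \eqref{sparsebound} obeys the same bound as the first. The bounds for unit cubes also show that $L_s$ embeds in $L_{p,w}$ and $L_{p',\sigma}$ on bounded sets. Existence and uniqueness now follow as in the previous proof.
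\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Our coefficients will be uniformly close to $A_\Delta$, so the problem is uniquely solvable in $\mathring\cH^m_2$ for every $\lambda>0$. The estimate \eqref{estimate} for bounded, compactly supported data is equivalent to the same estimate for the adjoint problem in the dual space. After reversing time if necessary, we may therefore assume that
\[
\theta p_1\ge C/2\qquad\text{or}\qquad\gamma(p_1+\sqrt{p_1q_1})\ge C/2.
\]
We use weights $w_1=g^{1-p/p_1}$, where $g^\beta\in A_1$ for all $\beta\in[0,1)$. Then $w_1\in A_1$, so $\check p=p'$. Also $v^{1-r}\in A_r$ for $v\in A_1$, and $p'/s'-1=(1-p/s)/(p-1)$. Hence $w_1^{1-p'}\in A_{p'/s'}$ for $s>p_1$, that is, $\hat p\le p_1$. For the same reason, $w_2=|t|^{-1+q/q_1}$ has $\check q=q'$ and $\hat q\le q_1$. We use this $w_2$ throughout. Let $\varrho=(x_1^2+x_2^2)^{1/2}$, let $\be=D^m(x_1^m/m!)$, and let $c_1=c_1(d,m)$ be small.

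\emph{Case 1: $\theta p_1\ge C/2$.}
Put $\eps=c_1\theta$, so that $\eps p_1\ge2$ if $C$ is large. Let $\Omega$ be the product of the sector in Lemma \ref{sector} with $\bR^{d-2}$, let $u$ be the function constructed there, and let $A=A_\Delta$. The boundary is a graph with Lipschitz constant $N\eps\le\theta$, so Assumption \ref{ass} holds.

Multiply $u$ by a cutoff $\zeta_1(x_1,x_2)\zeta_2(t,x_3,\dots,x_d)$ whose factors equal $1$ near the origin. The product solves \eqref{system} with bounded, compactly supported data. Indeed, $D^ju$ is locally bounded for $j<m$. The nonzero components of $AD^mu$ involve only the directions $x_1,x_2$, so they meet only derivatives of $\zeta_1$, which vanish near $\varrho=0$. But $D^mu$ is nonzero and homogeneous of degree $-\eps$ in $(x_1,x_2)$. For $w_1=\varrho^{-2(1-p/p_1)}$ and $\eps p_1\ge2$, its $L_{p,w_1}$ norm near the origin is infinite.

In the remaining cases $\gamma(p_1+\sqrt{p_1q_1})\ge C/2$. We take $\Omega=\bR^d$ and $\eps=c_1\gamma$.

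\emph{Case 2: $\eps p_1\ge2$.}
Let $u=x_1^m\varrho^{-\eps}/m!$ and $\varphi=x_2\varrho^{-\eps}$. Define $h=(h_\alpha)_{|\alpha|=m}$ by
\[
h_{me_1}=D_2\varphi,\qquad h_{(m-1)e_1+e_2}=-D_1\varphi,
\]
and $h_\alpha=0$ otherwise. Then $D^{m*}h=0$. Both $h$ and $V=D^mu$ have the form $\varrho^{-\eps}(\be+O(\eps))$, and $A_\Delta\be=\be$. So
\[
A=A_\Delta+|V|^{-2}(h-A_\Delta V)\otimes V
\]
satisfies $|A-A_\Delta|\le N\eps$ and $AV=h$. Thus Assumption \ref{ass} holds and $\cP u=0$. We conclude as in Case 1.

\emph{Case 3: $\eps p_1<2$.}
For large $C$ we then have $\eps^2p_1q_1\ge49m$. Take $a(t,x_1)$, $u(t,x_1)$, and $\mu_k(x_1)$ from Lemma \ref{riesz}. Let $A=A_\Delta+(a-1)\be\otimes\be$ for $-1<t<0$, and $A=A_\Delta$ at other times. Again Assumption \ref{ass} holds.

Let $\zeta\in C_0^\infty((-1,1)\times\bR^d)$ equal $1$ on $[-1/2,0]\times[0,2\pi]^d$. For $t<0$, the function $\zeta u$ solves \eqref{system} with bounded data. The only terms that need attention are $D_1^{m-i}(aD_1^mu\,D_1^i\zeta)$, $i\ge1$. In these we write $aD_1^mu=D_1\varphi$ with $\varphi$ bounded, and use
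$D_1\varphi\,D_1^i\zeta=D_1(\varphi D_1^i\zeta)-\varphi D_1^{i+1}\zeta$.
Extend the data by zero to $t\ge0$. By uniqueness, the $\mathring\cH^m_2$ solution equals $\zeta u$ for $t<0$.

Let $m_k=\|\mu_k\|_{L_{p_1}(0,2\pi)}$. Let $g(x_1)$ be the maximal function of the integrable function $1_{(0,2\pi)}\sum_kk^{-2}|\mu_k/m_k|^{p_1}$. By \cite{CR}, $g^\beta\in A_1$ for $0\le\beta<1$. The weight $w_1=g^{1-p/p_1}$ satisfies $\int_0^{2\pi}|\mu_k|^pw_1\ge k^{-2}m_k^p$. The negative times with $4^{-k}\le|t|^{1/(2m)}<4^{1-k}$ have $w_2$-measure at least $c4^{-2mkq/q_1}$. So $\|D^m(\zeta u)1_{\{t<0\}}\|_{L_{p,q,w}}^q$ is at least a positive multiple of
\[
\sum_{k\ge2}k^{-2q/p}\exp\Big(kq\Big(\frac{p_1\eps^2}{16}-\frac{2m\log4}{q_1}\Big)\Big).
\]
This series diverges because $32\log4<49$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}]
For $L\ge1$, the weight $w=\varrho^{-2+2/L}$ has $[w]_{A_p}\le[w]_{A_1}\le NL$. By Cases 1 and 2 with $p_1=pL$, the estimate can fail once $\gamma$ or $\theta$ exceeds $C/L$. Next take $A=A_\Delta$, and replace $\varrho^{-\eps}$ by $\log\varrho$ in the definitions of $u$ and $\varphi$ in Case 2. Then $D^mu=\be\log\varrho+O(1)$, and $A_\Delta D^mu-h$ is bounded. After localization with $\lambda=1$, we have $\|F\|_{L_{p,w}}\le NL^{1/p}$ and $\|U\|_{L_{p,w}}\ge cL^{1+1/p}$ for large $L$. By scaling, the same ratio occurs for every $\lambda>0$. Thus the power $1$ is needed in both places. Duality gives the power $1/(p-1)$.
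\end{proof}

\section{Appendix}

In both lemmas $\eps>0$ is small, depending only on $m$.

\begin{lemma}\label{sector}
There are $\omega$ with $|\omega-\pi|\le N\eps$ and a smooth function $f\not\equiv0$ such that, in polar coordinates, $u=\varrho^{m-\eps}f(\varphi)$ solves $\Delta^mu=0$ in the sector $0<\varphi<\omega$, and $f^{(j)}(0)=f^{(j)}(\omega)=0$ for $j<m$.
\end{lemma}

\begin{proof}
The equation $\Delta^m(\varrho^\mu f)=0$ reads $\prod_{j=0}^{m-1}(\partial_\varphi^2+(\mu-2j)^2)f=0$. Its solutions vanishing to order $m$ at $0$ form a space of dimension $m$, with a real basis depending smoothly on $\mu$. Let $W(\mu,\varphi)$ be the Wronskian of this basis. We need $W(m-\eps,\omega)=0$. By the implicit function theorem, it suffices to show that $W(m,\cdot)$ has a simple zero at $\pi$.

Let $\cV_k$ be the space of homogeneous polynomials of degree $k$ in $(\cos\varphi,\sin\varphi)$, with $\cV_{-1}=\{0\}$. It is the solution space of an ordinary differential equation of order $k+1$. For $\mu=m$, the solutions of our equation form the space $\cV_m\oplus\varphi\cV_{m-2}$. Let $v_2,\dots,v_m$ be a basis of $\cV_{m-2}$. We may use the basis $f_1=\sin^m\varphi$ and $f_j\in\varphi v_j+\cV_m$, $j\ge2$, each vanishing to order $m$ at $0$. Then
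\[
(-1)^mf_1(\pi+h)=\sin^mh,\qquad(-1)^mf_j(\pi+h)=\pi v_j(h)+f_j(h).
\]
The Wronskian at $\pi+h$ is therefore $\pm m!\,\pi^{m-1}W_0h+O(h^2)$. Here $W_0\ne0$ is the Wronskian of $v_2,\dots,v_m$ at $0$, and $W_0=1$ if $m=1$.
\end{proof}

\begin{lemma}\label{riesz}
For $x\in\bR$ let $\mu_k(x)=\prod_{j=1}^k\big(1+(1+i)\eps\cos4^jx\big)$. Then
\[
\av{\mu_k}_{s,(0,2\pi)}\ge e^{ks\eps^2/16}\qquad(1\le s<2/\eps).
\]
Moreover, there are smooth functions $a,u$ on $(-1,0)\times\bR$ such that:
\begin{enumerate}[(i)]
\item $|a-1|\le N\eps$ and $u_t+(-1)^mD^m(aD^mu)=0$;
\item $D^ju$, $j<m$, and a primitive in $x$ of $aD^mu$ are bounded on bounded sets;
\item $|D^mu|\ge|\mu_k|/2$ when $4^{-k}\le|t|^{1/(2m)}<4^{1-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averages are over $(0,2\pi)$. Let $b=s\eps/2<1$ and $\nu=\prod_{j=1}^k(1+b\cos4^jx)>0$. By lacunarity, $\nu$ has average $1$, and $\nu\cos4^jx$ has average $b/2$ for $1\le j\le k$. Since $(1+i)^2$ is imaginary, $\log|1+(1+i)\eps\tau|\ge\eps\tau-N\eps^3$ for $-1\le\tau\le1$. Also $\log(1+b\tau)\le b\tau$. By Jensen's inequality,
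\[
\log(|\mu_k|^s)_{(0,2\pi)}\ge\Big(\nu\log\frac{|\mu_k|^s}{\nu}\Big)_{(0,2\pi)}
\ge k\Big(\frac{s\eps b}2-Ns\eps^3-\frac{b^2}2\Big)\ge\frac{ks^2\eps^2}{16}.
\]

The frequencies of $\mu_k$ satisfy $|l|<2\cdot4^k$, and those of $\mu_{k+1}-\mu_k$ satisfy $|l|>2\cdot4^k$. So each Fourier coefficient of $\mu_k$ is eventually a constant $c_l$, and this value is reached once $|l|\le4^k$. We have $c_0=1$ and
\[
\sum_{l\ne0}|c_l|/|l|\le N\sum_k4^{-k}(1+2\eps)^k<\infty.
\]
Fix $\Phi\in C_0^\infty(-1,1)$ with $\Phi(0)=\Phi'(0)=1$, and define
\[
u=\frac{x^m}{m!}+\sum_{l\ne0}\frac{c_l}{(il)^m}\Phi(-tl^{2m})e^{ilx},\qquad v=\sum_lc_l\Phi'(-tl^{2m})e^{ilx}.
\]
These sums are finite for each $t<0$, and $u_t+(-1)^mD^mv=0$. The functions $D^ju$, $j<m$, and a primitive of $v$ are bounded on bounded sets.

Let $r=|t|^{1/(2m)}\in[4^{-k},4^{1-k})$. Only frequencies $|l|<4^k$ occur. So each of $D^mu$ and $v$ has the form $\int\psi(y)\mu_k(x-ry)\,dy$, with a fixed Schwartz function $\psi$ of integral $1$. Taking logarithms factor by factor,
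\[
\Big|\log\frac{\mu_k(x-ry)}{\mu_k(x)}\Big|\le N\eps\sum_{j\le k}\min(1,4^jr|y|)\le N\eps\log(2+|y|).
\]
Hence $|\mu_k(x-ry)/\mu_k(x)-1|\le N\eps(1+|y|)$. Both $D^mu$ and $v$ are therefore $\mu_k(1+O(\eps))$. Put $a=v/D^mu$.
\end{proof}

\end{document}
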